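# Exponential stability of large planar MHD flows with hard-sphere viscosity and heat conductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider planar compressible magnetohydrodynamics on a bounded interval, with both viscosities and the heat conductivity proportional to $\sqrt\theta$. This is the Chapman–Enskog law for hard spheres. For arbitrarily large $H^1$ data with positive volume and temperature, we prove global existence, uniform pointwise bounds and exponential convergence to equilibrium. No parameter is assumed small. The same holds for coefficients comparable to $(1+\theta)^\beta$ with $\frac12\le\beta<1$.

## 1. Introduction

In Lagrangian coordinates $x\in(0,1)$ the equations are
$$
\begin{aligned}
&v_t=u_x,\qquad u_t+\big(p+\tfrac12|b|^2\big)_x=(\mu u_x/v)_x,\qquad p=R\theta/v,\\
&w_t-b_x=(\lambda w_x/v)_x,\qquad (vb)_t-w_x=(\nu b_x/v)_x,\\
&c_v\theta_t+pu_x=(\kappa\theta_x/v)_x+(\mu u_x^2+\lambda|w_x|^2+\nu|b_x|^2)/v,\\
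&(u,w,b,\theta_x)|_{x=0,1}=0 .
\end{aligned}\tag{1.1}
$$
Here $w,b\in\mathbb R^2$, and $R,c_v,\nu$ are positive constants.

### Previous results

Huang, Shi and Sun [1] proved uniform bounds and exponential stability for large $H^1$ data when $\mu,\lambda$ are constant and $\kappa\propto\theta^\beta$, $\beta\ge0$. Their motivation is the Chapman–Enskog expansion [2]. That expansion makes the viscosity temperature dependent too, with exponent at least $1/2$ for inverse power potentials. They single out this dependence as the main difficulty.

The large-data strong solutions known to us for temperature-dependent viscosity all require a parameter to be restricted in terms of the data.

- For (1.1), Song and Zhao (2025; see the account in [3]) proved exponential stability for $H^2$ data with $\mu,\lambda,\nu\propto\theta^\alpha$, $\kappa\propto\theta^\beta$ and $\alpha$ sufficiently small.
- Li and Liu [3] treated $H^1$ data on unbounded domains, with $\mu\propto\theta^\alpha$, constant $\lambda,\nu$, and $\alpha$ small in terms of the data.
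- For the Navier–Stokes system ($w=b=0$), the viscosity exponent must be small [4, 5, 6], the adiabatic exponent close to one [7], or a prescribed boundary temperature large [8].

### The new result

We assume $\mu,\lambda,\kappa\in C^2(0,\infty)$ and, for some $A\ge1$,
$$
A^{-1}(\theta_*+\theta)^\beta\le\mu(\theta),\lambda(\theta),\kappa(\theta)\le A(\theta_*+\theta)^\beta,
\qquad \theta|\mu'|+\theta^2|\mu''|\le A\mu, \tag{H}
$$
where either $\beta=\frac12$ and $\theta_*\ge0$, or $\frac12<\beta<1$ and $\theta_*>0$.

A *strong solution* on $[0,T]$ has $v,\theta>0$ on $[0,1]\times[0,T]$, $v\in H^1(0,T;H^1)$, and
$$\mathbf U=(u,w,b,\theta)\in X_T:=H^1(0,T;L^2)\cap L^2(0,T;H^2).$$

**Theorem.** *Assume (H). Let $v_0,\theta_0\in H^1(0,1)$ have positive minima, and let $u_0,w_0,b_0\in H^1_0(0,1)$. Then (1.1) has a unique global strong solution, and for all $t\ge0$,*
$$
C^{-1}\le v,\theta\le C,\qquad \|(v-L,u,w,b,\theta-\theta_s)(t)\|_{H^1}\le Ce^{-ct},
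$$
*where*
$$L=\int_0^1v_0\,dx,\qquad \theta_s=\int_0^1\Big(\theta_0+\frac{u_0^2+|w_0|^2+v_0|b_0|^2}{2c_v}\Big)dx .$$
*The constants $C,c>0$ depend only on the coefficients, the $H^1$ norm of the data, $\min v_0$ and $\min\theta_0$.*

In particular, the full conclusion of [1] holds for
$$\mu=\tilde\mu\sqrt\theta,\qquad\lambda=\tilde\lambda\sqrt\theta,\qquad\kappa=\tilde\kappa\sqrt\theta,$$
with arbitrary positive constants. To our knowledge, even global existence of large strong solutions is new for this law, including when $w=b=0$. We make no claim for pure powers other than $1/2$, and the constant-viscosity case of [1] is not included in (H).

### Method

The Kazhikhov–Shelukhin formula for $v$ [9] fails when $\mu$ depends on $\theta$. We replace it by an identity built from two-point functionals at all scales around a particle path (Section 3). The error at each scale is bounded in terms of the entropy production.

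We then show that the entropy production cannot concentrate on a path, with constants polynomial in $M\approx\sup(v+1/v)$ (Sections 4 and 5). Hence only $O(\ln M)$ scales matter, and this bounds $M$ (Section 6). Sections 7 and 8 give regularity and decay.

We borrow several classical ideas: Favre's density-weighted averages, interaction functionals in the spirit of Glimm, Nash's duality argument, Widman's hole filling [10], and a logarithmic closure of Brezis–Gallouet type.

## 2. Preliminaries

Replacing $\theta$ by $c_v\theta$, we assume $c_v=1$. This preserves the form of (H). We write $\|\cdot\|$ for the $L^2$ norm.

**Local existence.** The parabolic equations have the form
$$
\mathbf U_t=\mathsf A(v,\theta)\mathbf U_{xx}+\mathsf N. \tag{2.1}
$$
Here $\mathsf A$ is positive and diagonal, and $\mathsf N$ is a linear combination of $v_x$, $\mathbf U_x$, $v_x\mathbf U_x$ and $\mathbf U_x\otimes\mathbf U_x$ with $C^1$ coefficients depending on $(v,\mathbf U)$.

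Put $v=v_0+\int_0^tu_x$ and freeze $\mathsf A$ at $t=0$. On a ball of $X_T\cap C([0,T];H^1)$ with the given initial value,
$$\|\mathbf U-\mathbf U_0\|_{L^\infty}+\|\mathbf U_x\|_{L^2_tL^\infty_x}+\|v-v_0\|_{L^\infty_tH^1}=O(T^{1/4}),$$
and differences gain the same factor. The usual contraction argument therefore gives a unique local solution. Its lifespan depends only on the $H^1$ norm of the data and the minima of $v_0,\theta_0$.

It suffices to prove a priori bounds for a strong solution on $[0,T]$. Constants $C,c$ never depend on $T$.

**Notation.** Let $y=\int_0^xv\,dx'\in[0,L]$ and $\rho=1/v$, so that $dx=\rho\,dy$ and $\partial_y=\rho\partial_x$. Time derivatives are taken at fixed $x$. Set
$$
\sigma=\mu u_y-p,\quad q=\kappa\theta_y,\quad a=R\theta/\mu,\quad \Pi=a\rho^2,\quad\Theta(t)=\max_x\theta,
$$
$$
\mathbf u=(u_1,u_2,u_3)=(u,w),\quad(\mu_1,\mu_2,\mu_3)=(\mu,\lambda,\lambda),\quad F=(-p-\tfrac12|b|^2,\,b).
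$$
Then
$$
\partial_tu_j=(\mu_ju_{j,y}+F_j)_x,\qquad\theta_t=q_x+vS,\qquad S=\sum_j\mu_ju_{j,y}^2+\nu|b_y|^2-pu_y. \tag{2.2}
$$
Extend $\mathbf u$ oddly and $v,\theta,b$ evenly, with period $2$ in $x$, hence period $2L$ in $y$. Then (2.2) and $y_t=u$ hold on $\mathbb R$.

**Entropy.** Let
$$
d=\frac{\kappa\theta_y^2}{\theta^2}+\frac{\sum_j\mu_ju_{j,y}^2+\nu|b_y|^2}{\theta},\qquad D(t)=\int_0^Ld\,dy.
$$
Volume and total energy are conserved, and $\frac d{dt}\int_0^1(\ln\theta+R\ln v)\,dx=D$. Therefore
$$
\int_0^1\big(\theta+|\mathbf u|^2+v|b|^2+|\ln v|+|\ln\theta|\big)dx+\int_0^TD\,dt\le C. \tag{2.3}
$$
In particular, $c\le\theta\le C$ on a set of $x$-measure at least $1/2$. By (H),
$$\sqrt\theta\le C\min(\mu,\kappa),\tag{2.4}$$
so $\operatorname{osc}\theta^{1/4}\le C\sqrt D$ and $a\le C\sqrt\theta$. Also $\|b\|_\infty^2\le2\int|b||b_y|\,dy\le C\sqrt{\Theta D}$. Hence, for some $c_0>0$,
$$
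\sqrt\Theta+\|a\|_\infty+\|b\|_\infty\le C(1+D),\qquad 2c_0\le\bar a(t):=\frac1L\int_0^1a\,dx\le C. \tag{2.5}
$$

Fix a small $d_0>0$, and call $t$ *good* if $t=0$ or $D(t)\le d_0$. At good times $c\le\theta,a\le C$ everywhere. The other times have total measure at most $C$.

For $x\in[0,1]$ and $0<r\le2L$, put
$$B_r=B_r(x,t)=\{y':|y'-y(x,t)|\le2r\},\qquad\mathcal D_r=\int_{B_r}d\,dy.$$
By (2.3), $\int_0^L\rho\ln_+\rho\,dy\le C$. The inequality $\rho\xi\le\rho\ln_+\rho+e^\xi$, with $\xi=\frac12\ln(4L/|y-y_0|)$, then bounds $\int\rho\ln_+(4L/|y-y_0|)\,dy$ uniformly in $y_0$. By Fubini's theorem, for every even $2L$-periodic $f\ge0$,
$$
\int_0^{2L}\!\!\int_{B_r}\rho\,dy\,\frac{dr}r\le C,\qquad
\int_0^1\!\!\int_0^{2L}\!\!\int_{B_r(x,t)}f\,dy\,\frac{dr}r\,dx\le C\int_0^Lf\,dy. \tag{2.6}
$$

## 3. A representation formula for the volume

**Proposition 1.** *There are functions $Q,\mathcal R$ on $[0,1]\times[0,T]$ such that, for every $x$ and almost every $t$,*
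$$
(\ln v-Q)_t=\frac av-\bar a+\mathcal R,\qquad|Q|\le C, \tag{3.1}
$$
$$
|\mathcal R|\le C\int_0^{2L}\Big(\mathcal D_r\int_{B_r}\mathfrak e\,dy\Big)^{1/2}\frac{dr}r,\qquad\mathfrak e:=d+\Pi+|b|^2. \tag{3.2}
$$

*Proof.* Fix $x_0\in[0,1]$, and let $z=\sigma/\mu=(\ln v)_t-a/v$.

*Step 1: averages of $z$.* Let $\eta(\xi)=\cos^2(\pi\xi/2)\mathbf 1_{|\xi|\le1}$. Then $\eta\in C^1$, $\int\eta=1$ and $\sum_{n\in\mathbb Z}\eta(\xi+n)=1$.

Let $X(\cdot,t)$ be the inverse of $y(\cdot,t)$. Its partial derivatives in $y$ and $t$ are $\rho$ and $-\rho u$. Define the $C^1$ function $Y(r,t)$ by
$$\int\eta(\xi)X(Y+r\xi,t)\,d\xi=x_0 .$$
Then $|Y-y(x_0,t)|\le r$. From now on $\xi=(y-Y)/r$, so $\eta(\xi)$ is supported in $B_r=B_r(x_0,t)$.

Put $m=\int\eta\,dx$ and $\langle f\rangle=m^{-1}\int f\eta\,dx$. Differentiating the definition of $Y$ gives
$$Y_r=-\langle\xi\rangle,\qquad Y_t=\langle u\rangle .$$
Consequently $z_r:=\int\eta(\xi)z(Y+r\xi)\,d\xi$ satisfies
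$$
r\partial_rz_r=-\int\psi_yz\,dy,\qquad\psi=(\xi-\langle\xi\rangle)\eta(\xi). \tag{3.3}
$$
For almost every $t$ we have $z\in H^1$, so $z_r\to z(x_0)$ as $r\to0$. By periodicity, $z_{2L}=L^{-1}\int_0^Lz\,dy=-\bar a$.

*Step 2: a two-point functional.* Let $\ell=\ln\theta$. A hat denotes evaluation at a second point $\hat x$. Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and define
$$
\theta_g=(\theta\hat\theta)^{1/2},\qquad\Delta^2=\frac{(u-\hat u)^2}{\theta_g}+(\ell-\hat\ell)^2,\qquad W=\frac{u-\hat u}{\mu(\theta_g)}\chi(\Delta^2),
$$
$$
K=\frac{(\xi-\hat\xi)\eta\hat\eta}m,\qquad Q_r=\frac12\iint KW\,dx\,d\hat x .
$$
Both $K$ and $W$ are antisymmetric in the two points, and $\int K\,d\hat x=\psi$.

Let $\omega=\min(1,\sup_{B_r\times B_r}\Delta)$. Where $\Delta\le1$, the temperatures $\theta,\hat\theta,\theta_g$ are comparable. Thus (H) and (2.4) give, on $B_r\times B_r$,
$$
\theta^{i/2}|\partial_u^i\partial_\ell^jW|\le C\quad(i+j\le2),\qquad
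|W|+|W_\ell|+\sqrt\theta\,\Big|W_u-\frac1{\mu(\theta)}\Big|\le C\omega. \tag{3.4}
$$
Since $\mu$ and $\kappa$ are comparable, we also have
$$
\frac{|u_y|}{\sqrt\theta}+|\ell_y|\le C\sqrt{\frac d\mu},\qquad
\frac{|\sigma|}{\sqrt\theta}+\kappa|\ell_y|\le C\sqrt{\mu\mathfrak e},\qquad
\frac{|b||b_y|}{\sqrt\theta}+\rho|u_y|\le C\sqrt{d\mathfrak e}. \tag{3.5}
$$

We claim that
$$
\omega\sup_{B_r}\sqrt\mu\le C\sqrt{r\mathcal D_r}. \tag{3.6}
$$
If $\operatorname{osc}_{B_r}\ell\le2$, all temperatures in $B_r$ are comparable, and we integrate the first inequality in (3.5). Otherwise, each $y_1\in B_r$ is an endpoint of a subinterval on which $|\ell-\ell(y_1)|\le1$, with equality at the other endpoint. Integrating over this subinterval gives $\sqrt{\mu(\theta(y_1))}\le C\int_{B_r}\sqrt d\,dy$. This proves (3.6).

*Step 3: the time derivative.* The equations give
$$\rho u_t=\sigma_y-b\cdot b_y,\qquad\rho\ell_t=(\kappa\ell_y)_y+d-R\rho u_y .$$
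By symmetry and integration by parts in $y$, we have $\partial_tQ_r=I_1+I_2+I_3$, where
$$
\begin{aligned}
I_1&=-\iint K_y\,(W_u\sigma+W_\ell\kappa\ell_y)\,dy\,d\hat x,\\
I_2&=\iint K\big[-\sigma\,\partial_yW_u-\kappa\ell_y\,\partial_yW_\ell-W_u\,b\cdot b_y+W_\ell(d-R\rho u_y)\big]dy\,d\hat x,\\
I_3&=\tfrac12\iint K_tW\,dx\,d\hat x .
\end{aligned}
$$
Note that $\int(|K|+r|K_y|)\,d\hat x\le C$. Replacing $(W_u,W_\ell)$ by $(1/\mu(\theta),0)$ in $I_1$ gives exactly (3.3). Hence (3.4) and (3.5) yield
$$
|I_1-r\partial_rz_r|\le\frac{C\omega}r\int_{B_r}\sqrt{\mu\mathfrak e}\,dy,\qquad|I_2|\le C\int_{B_r}\sqrt{d\mathfrak e}\,dy .
$$

For $I_3$, use $\xi_t=(u-\langle u\rangle)/r$. In each term of $K_t$, every factor $1/m$ is cancelled by the integral of an undifferentiated $\eta$ or $\hat\eta$. Since $B_r$ has mass at most $C$, we get $\iint|K_t|\le Cr^{-1}\operatorname{osc}_{B_r}u$. By (2.4), $|u_y|\le\sqrt{\theta d/\mu}\le C\sqrt{\mu d}$. Thus
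$$|I_3|\le\frac{C\omega}r\int_{B_r}\sqrt{\mu d}\,dy .$$
Using (3.6) and the Cauchy–Schwarz inequality, we conclude that
$$
|\partial_tQ_r-r\partial_rz_r|\le C\Big(\mathcal D_r\int_{B_r}\mathfrak e\,dy\Big)^{1/2},\qquad|Q_r|\le C\int_{B_r}\rho\,dy .
$$

Set $Q(x_0,t)=-\int_0^{2L}Q_r\,dr/r$. It is bounded by (2.6). Integrating the first estimate against $dr/r$ proves the proposition. The integrals converge absolutely, because a strong solution has $\mathfrak e\in L^1_tL^\infty_x$ and $|\partial_rz_r|\le Cr^{-1/2}\|z_y\|_{L^2(dy)}$. ∎

We next control the pressure contribution $\Pi$ in (3.2). Put $V=ve^{-Q}$, which is comparable to $v$. For a small constant $\epsilon_0$, let $\Omega(t)=\{V<\epsilon_0\}\subset(0,1)$, and extend $\mathbf 1_\Omega$ evenly and periodically. Set
$$P(t)=\int_\Omega a\rho\,dx=\int_0^L\Pi\mathbf 1_\Omega\,dy,\qquad\mathcal P_r=\int_{B_r}\Pi\mathbf 1_\Omega\,dy .$$

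**Lemma 2.** *For a suitable $\epsilon_0$, we have $\int_0^TP\,dt\le C$ and*
$$
|\mathcal R|\le C\sqrt{D(1+D)}+C\int_0^{2L}\sqrt{\mathcal D_r(\mathcal D_r+\mathcal P_r)}\,\frac{dr}r. \tag{3.7}
$$

*Proof.* On $\Omega$ we have $\rho\ge c/\epsilon_0$, and at good times $a\ge c$. Hence $|\Omega|\le C\epsilon_0P+D/d_0$. Fix $\epsilon_0$ so that $\bar a|\Omega|\le P/2+CD$.

Outside $\Omega$ we have $\Pi\le C(1+D)$. Also
$$\int_{B_r}|b|^2dy\le C\min(1,r\|b\|_\infty^2)\le C\sqrt r\,(1+D).$$
Thus (3.2) implies (3.7).

By (2.6), the Cauchy–Schwarz inequality and $|\Omega|\le\min(1,C(D+P))$, it follows that $\int_\Omega|\mathcal R|\,dx\le C\sqrt{D(D+P)}$. Now (3.1) gives
$$
\frac d{dt}\int_0^1\ln_+\frac{\epsilon_0}V\,dx=-P+\bar a|\Omega|-\int_\Omega\mathcal R\,dx\le-\frac P4+CD .
$$
Integrate in time and use (2.3). ∎

## 4. Estimates polynomial in the volume bounds

Let
$$M=M(T)=2+\sup_{[0,1]\times[0,T]}(v+1/v).$$
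We write $f\lesssim g$ for $f\le M^Cg$. **The constants $C,c$ remain independent of $M$.** A function $f(t)\ge0$ is called *controlled* if $\int_s^tf\lesssim1+t-s$ for all $0\le s\le t\le T$.

We use the following principle, proved by averaging over the starting time in $[t-1,t]$.

> (G) If $E$ and $f$ are controlled, $E(0)\lesssim1$, and $E'+J\le f$ with $J\ge0$, then $E\lesssim1$ and $J$ is controlled.

**Lemma 3.** *We have $\theta\gtrsim1$ and $\|b\|_\infty+\|b_y\|\lesssim1$. The functions $\Theta^{9/4}$ and $\int_0^L|b_y|^4dy$ are controlled.*

*Proof.* By Young's inequality and (2.4),
$$
S\ge\tfrac12\sum_j\mu_ju_{j,y}^2+\nu|b_y|^2-M^C\theta^{3/2}. \tag{4.1}
$$
Comparison with the solution of $\underline\theta'=-M^C\underline\theta^{3/2}$ gives
$$(\min\theta(t))^{-1/2}\le(\min\theta(s))^{-1/2}+M^C(t-s).$$
Taking a good time $s\le t$ with $t-s\le C$ proves $\theta\gtrsim1$.

Next, $\int\theta^{3/2}dx\le C\sqrt\Theta\le C(1+D)$. Integrating the temperature equation and using (4.1) shows that $\|\mathbf u_y\|^2+\|b_y\|^2$ is controlled. Testing the same equation with $\theta^{-1/4}$ gives
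$$\frac43\frac d{dt}\int\theta^{3/4}dx=\int\Big(\frac14\kappa\theta^{-5/4}\theta_y^2+\theta^{-1/4}S\Big)dy,$$
so $\int\theta^{-3/4}\theta_y^2\,dy$ is controlled. Since
$$\Theta^{9/8}\le C+C\Big(\int\theta^{-3/4}\theta_y^2\,dy\Big)^{1/2}\Big(\int\theta\,dy\Big)^{1/2},$$
the function $\Theta^{9/4}$ is controlled.

For $b$ we take norms with respect to $dy$. We have $b_t+u_yb=\nu b_{yy}+w_y$ and
$$\frac d{dt}\|b_y\|^2=-\int u_y|b_y|^2dy-2\int b_{yy}\cdot b_t\,dy .$$
Using $\|b_y\|_4^2\le3\|b\|_\infty\|b_{yy}\|$ and $\|b\|_\infty^2\le C\|b_y\|$, we obtain
$$\frac d{dt}\|b_y\|^2+\nu\|b_{yy}\|^2\le C\|\mathbf u_y\|^2(1+\|b_y\|^2)^{1/2}.$$
Apply (G) to $(1+\|b_y\|^2)^{1/2}$. This gives $\|b_y\|\lesssim1$. Then $\|b_{yy}\|^2$, and hence $\|b_y\|_4^4$, is controlled. ∎

In the next lemma, the upper ellipticity bound affects only the Hölder exponent.

**Lemma 4.** *Let $U\in X_T$ solve $U_t=(kU_x+f)_x$ on $(0,1)$ with zero boundary values. Let $k$ be Hölder continuous, with $k_0\le k\le k_1$ and $0<k_0\le1\le k_1$. Suppose*
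$$\|U(0)\|_{H^1}+\sup_t\|U(t)\|\le N_0,\qquad\int_{t-\tau}^t\|f\|^2\le N_0^2\tau^{5/9}\quad\text{for }\tau\le\min(1,t).$$
*Then, with $\gamma=k_0/(36k_1)$ and an absolute constant $C$,*
$$|U(x_1,t)-U(x_2,t)|\le CN_0k_0^{-1}|x_1-x_2|^\gamma .$$

*Proof.* Let $r=x_2-x_1>0$ and $\tau_1=\min(1,t)$. Take $\varphi^0\in C_c^\infty(x_1,x_2)$ with $0\le\varphi^0\le1$ and $\|\varphi^0_x\|_1\le2$. Solve $\varphi_\tau=k(x,t-\tau)\varphi_{xx}$ with Neumann conditions and initial value $\varphi^0$.

Put $h=r^2+k_1\tau$. The function $\bar\varphi=2(r^2/h)^\gamma e^{-(x-x_*)^2/(4h)}$ is a supersolution, since
$$\bar\varphi_\tau-k\bar\varphi_{xx}=\bar\varphi\Big[\frac{(k_1-k)(x-x_*)^2}{4h^2}+\frac{k/2-k_1\gamma}h\Big]\ge0 .$$
The sum of these functions over $x_*=\pm x_1+2n$, $n\in\mathbb Z$, satisfies the Neumann conditions and dominates $\varphi$. So, while $h\le2$,
$$\|\varphi\|_\infty\le C(r^2/h)^\gamma,\qquad \|\varphi\|\le C(r^2/h)^\gamma h^{1/4}.$$
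Since $\|\varphi\|_\infty$ is nonincreasing and $k_1\ge1$, for $0<\tau\le\tau_1$ we get
$$
\|\varphi(\tau)\|_\infty\le C(r^2/\tau)^\gamma,\qquad\|\varphi(\tau)\|\le Cr^{2\gamma}. \tag{4.2}
$$

The derivative $\psi=\varphi_x$ solves $\psi_\tau=(k\psi_x)_x$ with Dirichlet conditions. Thus $\|\psi\|_1\le2$ and $\frac d{d\tau}\|\psi\|^2\le-2k_0\|\psi_x\|^2$. Moreover,
$$\|\psi\|^6\le\|\psi\|_1^2\|\psi\|_4^4\le36\|\varphi\|_\infty^2\|\psi_x\|^2 .$$
Integrating the resulting differential inequality over $[\tau/2,\tau]$, and then using the energy inequality, gives
$$
\|\psi(\tau)\|^2+k_0\int_\tau^{\tau_1}\|\psi_x\|^2\le C(k_0\tau)^{-1/2}(r^2/\tau)^\gamma. \tag{4.3}
$$

By duality,
$$\int\varphi^0U_x(t)\,dx=-\int\psi(\tau_1)U(t-\tau_1)\,dx+\int_0^{\tau_1}\!\!\int\psi_x(\tau)f(t-\tau)\,dx\,d\tau .$$
The first term is at most $CN_0k_0^{-1}r^\gamma$ in absolute value. For $t\ge1$ this follows from (4.3). For $t<1$, integrate by parts and use (4.2). Splitting dyadically in $\tau$ and using (4.3) bounds the second term by
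$$CN_0k_0^{-1}r^\gamma\sum_{i\ge0}2^{-i(1/36-\gamma/2)}\le CN_0k_0^{-1}r^\gamma.$$
Finally let $\varphi^0\to\mathbf 1_{(x_1,x_2)}$. ∎

By Lemma 3 and (2.3), $\|F\|^2\lesssim1+\Theta$. Hölder's inequality then gives
$$
\int_{t-\tau}^t\|F\|^2\lesssim\tau^{5/9}\qquad(\tau\le\min(1,t)). \tag{4.4}
$$
Apply Lemma 4 to (2.2) with $k=\mu_j/v\gtrsim1$. Since $\mathbf u$ vanishes at $x=0$,
$$\|\mathbf u\|_\infty\lesssim1. \tag{4.5}$$

## 5. The entropy production does not concentrate on a path

**Proposition 5.** *There is $\gamma_0\in(0,1)$, independent of $M$, such that for all $x_0\in[0,1]$, $r\le2L$ and $s\le t\le T$,*
$$\int_s^t\mathcal D_r(x_0,\tau)\,d\tau\lesssim r^{\gamma_0}(1+t-s).$$

*Proof.* Moving $s$ back by at most $C$, we may assume that $s$ is good. With hats as before, put
$$
\vartheta=\theta_*+\theta,\qquad\delta=\mathbf u-\hat{\mathbf u},\qquad Z=\vartheta+\hat\vartheta+|\delta|^2,\qquad N=|\delta|^{2+2\beta},
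$$
$$
\Gamma^2=Z^\beta\big((\vartheta-\hat\vartheta)^2+Z|\delta|^2\big),\qquad\Gamma_r=\sup_{B_r\times B_r}\Gamma .
$$
For $\mathbf c\in\mathbb R^3$, let
$$
E_{\mathbf c}=\vartheta^\beta\vartheta_y^2+(\vartheta+|\mathbf u-\mathbf c|^2)^{1+\beta}|\mathbf u_y|^2,\qquad\Phi_r=\min_{\mathbf c}\int_{B_r}E_{\mathbf c}\,dy .
$$

*Step 1: a Poincaré inequality.* We show that, for every $\mathbf c$,
$$\Gamma_r\le C\mathcal L,\qquad\mathcal L:=\int_{B_r}\sqrt{E_{\mathbf c}}\,dy.$$
Let $\vartheta_+=\max_{B_r}\vartheta$. Separating the cases $|\delta|^2\le\vartheta_+$ and $|\delta|^2>\vartheta_+$ gives
$$\Gamma\le C\big(\vartheta_+^{\beta/2}\operatorname{osc}\vartheta+|\delta|^{2+\beta}+\vartheta_+^{(1+\beta)/2}|\delta|\big).$$
We bound the three terms in turn.

- The first is at most $C\operatorname{osc}\vartheta^{1+\beta/2}\le C\mathcal L$.
- The second is at most $C\operatorname{osc}\big(|\mathbf u-\mathbf c|^{1+\beta}(\mathbf u-\mathbf c)\big)\le C\mathcal L$.
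- The third is at most $C\mathcal L$ directly if $\vartheta_+\le2\min_{B_r}\vartheta$. Otherwise $\vartheta_+\le2\operatorname{osc}\vartheta$, and Young's inequality bounds it by the first two.

Now take the minimizer $\mathbf c$ for $B_r$, and let $0<\alpha\le1/2$. Then $\int_{B_r\setminus B_{\alpha r}}E_{\mathbf c}\,dy\le\Phi_r-\Phi_{\alpha r}$. Applying the Cauchy–Schwarz inequality on $B_{\alpha r}$ and on its complement, we get
$$
\Gamma_r^2/r\le C(\alpha\Phi_r+\Phi_r-\Phi_{\alpha r}). \tag{5.1}
$$

*Step 2: a dissipative two-point function.* Define the symmetric function
$$
H=(\vartheta-\hat\vartheta)^2+2|\delta|^2(\vartheta+\hat\vartheta)+|\delta|^4+A_1\sum_j\delta_j^4-\epsilon N(\vartheta^{1-\beta}+\hat\vartheta^{1-\beta}).
$$
For $0\le\epsilon\le1/2$ and fixed $A_1>0$ we have $0\le H\le CZ^{-\beta}\Gamma^2$. Write $H_j=\partial H/\partial u_j$, and set
$$
\mathcal Q=\sum_j\mu_ju_{j,y}\partial_yH_j+\kappa\vartheta_y\partial_yH_\vartheta-H_\vartheta\sum_j\mu_ju_{j,y}^2,\qquad
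J=\sum_j\mu_jH_ju_{j,y}+\kappa H_\vartheta\vartheta_y .
$$
Then $\mathcal Q=\mathcal Q_0+\epsilon\mathcal Q_1$, where
$$
\begin{aligned}
\mathcal Q_0={}&2\kappa\vartheta_y^2+\sum_j(2\vartheta+6\hat\vartheta+2|\delta|^2+12A_1\delta_j^2)\mu_ju_{j,y}^2\\
&+\sum_j\delta_ju_{j,y}\big[4(\mu_j+\kappa)\vartheta_y+8\mu_j\,\delta\cdot\mathbf u_y\big].
\end{aligned}
$$
The last sum is bounded in absolute value by $\kappa\vartheta_y^2+C\vartheta^\beta\sum_j\delta_j^2u_{j,y}^2$. So for a large constant $A_1$,
$$\mathcal Q_0\ge c\,\vartheta^\beta(\vartheta_y^2+Z|\mathbf u_y|^2).$$

Since $0<\beta<1$, the function $-\vartheta^{1-\beta}$ is decreasing and convex. Therefore
$$
\mathcal Q_1\ge cN\big(|\mathbf u_y|^2+\vartheta_y^2/\vartheta\big)-C|\delta|^{1+2\beta}|\mathbf u_y||\vartheta_y|-C\vartheta^\beta Z|\mathbf u_y|^2 .
$$
The mixed term is at most $\frac c2N\vartheta_y^2/\vartheta+C|\delta|^{2\beta}\vartheta|\mathbf u_y|^2$, and $|\delta|^{2\beta}\vartheta\le\vartheta^\beta Z$. Fixing $\epsilon>0$ small, we obtain
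$$
\mathcal Q\ge c\big[(\vartheta^\beta+N/\vartheta)\vartheta_y^2+(\vartheta^\beta Z+N)|\mathbf u_y|^2\big]\ge cE_{\hat{\mathbf u}}. \tag{5.2}
$$
Also $|H_j|\le CZ|\delta|$ and $|H_\vartheta|\le C(|\vartheta-\hat\vartheta|+|\delta|^2+N\vartheta^{-\beta})$. Together with (5.2), these give
$$J^2\le C\mathcal Q\,\Gamma^2. \tag{5.3}$$

*Step 3: a Caccioppoli inequality.* Let $\zeta=\zeta_0((y-y(x_0,t))/r)$ be a smooth cutoff, equal to $1$ on $B_{r/2}$ and supported in $B_r$. Put $m=\int\zeta^2dx$, so that $r\lesssim m\lesssim r$. Define
$$
\mathcal F=\frac1{2m}\iint\zeta^2\hat\zeta^2H\,dx\,d\hat x,\qquad[f]=\frac1m\int\hat\zeta^2\int_{B_r}f\,dy\,d\hat x .
$$
By symmetry and (2.2),
$$
\mathcal F'+[\zeta^2\mathcal Q]=-2[\zeta\zeta_yJ]-\sum_j[(\zeta^2H_j)_yF_j]+[\zeta^2H_\vartheta(\nu|b_y|^2-pu_y)]+\mathcal T,
$$
where $\mathcal T=\frac12\iint(\zeta^2\hat\zeta^2/m)_tH\,dx\,d\hat x$.

By (5.3), the first term on the right is at most $\frac14[\zeta^2\mathcal Q]+C\Gamma_r^2/r$. For the other terms, Lemma 3 and (4.5) give $|\delta|\lesssim1\lesssim\vartheta$, and hence
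$$
|\partial_yH_j|+|H_\vartheta u_y|\lesssim\sqrt{Z\mathcal Q},\qquad|H_j|\lesssim\sqrt Z\,\Gamma,\qquad|H_\vartheta|+|F|+p\lesssim Z .
$$
Moreover $|\zeta_t|\lesssim1/r$ and $H\lesssim\Gamma^2$, so $|\mathcal T|\lesssim\Gamma_r^2$. Finally, $[Z^3]\lesssim\int_{B_r}\vartheta^3dy$. With $g=\vartheta+|b_y|$, Young's inequality yields
$$
\mathcal F'+\tfrac12[\zeta^2\mathcal Q]\le\Big(\frac Cr+M^C\Big)\Gamma_r^2+M^C\int_{B_r}g^3dy. \tag{5.4}
$$

By Lemma 3 and (2.3), $\int_0^Lg^{13/4}dy$ is controlled. So the time integral of the last term is $\lesssim r^{1/13}(1+t-s)$. Since $s$ is good, $\mathcal F(s)\lesssim r$. By (5.2), $[\zeta^2\mathcal Q]\ge c\Phi_{r/2}$.

*Step 4: hole filling.* Let $\phi(r)=(1+t-s)^{-1}\int_s^t\Phi_r$. The computation of Step 3 also applies on a full period with $\zeta\equiv1$, and then no $\Gamma_r$ term occurs. This shows that $\phi(r)\lesssim1$ for $r\le L/2$.

For $r\le r_1:=\min(L/2,M^{-C})$, (5.1) and (5.4) give
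$$\phi(\alpha r)\le\phi(r/2)\le C_1\big(\alpha\phi(r)+\phi(r)-\phi(\alpha r)\big)+M^Cr^{1/13},$$
with $C_1\ge1$ independent of $M$ and $\alpha$. Taking $\alpha=1/(2C_1)$, we find
$$\phi(\alpha r)\le\frac{C_1+1/2}{C_1+1}\,\phi(r)+M^Cr^{1/13}.$$
Iteration gives $\phi(r)\lesssim r^{\gamma_0}$ for $r\le r_1$, where $\gamma_0\in(0,1/13)$ depends only on $C_1$.

For every $\mathbf c$ we have $d\lesssim E_{\mathbf c}+|b_y|^2$, and $\int_{B_r}|b_y|^2dy\lesssim r^{1/2}\|b_y\|_4^2$. This proves the proposition for $r\le r_1$. For $r>r_1$, use $\mathcal D_r\le CD$. ∎

## 6. Uniform bounds for the volume

**Proposition 6.** $M(T)\le C$.

*Proof.* Let $G=D+P$. By (2.3) and Lemma 2, $\int_0^TG\le C$.

Split the integral in (3.7) at a radius $r_0$. For $r\ge r_0$, use $\mathcal D_r+\mathcal P_r\le CG$. For $r<r_0$, use Proposition 5 and $\mathcal P_r\lesssim r(1+D)$. For $s\le t\le T'\le T$ this gives
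$$
\int_s^t|\mathcal R|\le C+\frac{c_0}2(t-s)+C\ln\frac{2L}{r_0}\int_s^tG+M(T')^Cr_0^{\gamma_0}(1+t-s).
$$
Choose $r_0$ to be a sufficiently high, fixed power of $1/M(T')$. Then
$$
\int_s^t|\mathcal R|\le C+c_0(t-s)+C_*\ln M(T')\int_s^tG. \tag{6.1}
$$

Divide $[0,T]$ into at most $C$ intervals $[t_i,t_{i+1}]$ with $C_*\int_{t_i}^{t_{i+1}}G\le1/2$, and put $M_i=M(t_i)$. By (3.1),
$$V_t=ae^{-Q}+(\mathcal R-\bar a)V .$$
For $t_i\le s\le t\le t_{i+1}$, (2.5) and (6.1) give
$$
cM_{i+1}^{-1/2}e^{-C(t-s)}\le\exp\int_s^t(\mathcal R-\bar a)\le CM_{i+1}^{1/2}e^{-c_0(t-s)} .
$$
Recall that $a\le C(1+D)$, and that $a\ge c$ outside a set of times of measure at most $C$. Duhamel's formula starting from $t_i$ therefore yields
$$cM_i^{-1}M_{i+1}^{-1/2}\le v\le CM_iM_{i+1}^{1/2}\qquad\text{on }[t_i,t_{i+1}].$$
Hence $M_{i+1}\le CM_i^2$. Since $M_0\le C$ and the number of intervals is at most $C$, the proposition follows. ∎

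From now on, all estimates of Section 4 hold with constants depending only on the data. In particular, $\theta\ge c$.

## 7. Upper bound for the temperature

We use Aronson's estimate [11] in the following rescaled form. If $k$ is measurable and $c\Lambda\le k\le C\Lambda$, then the fundamental solution of $\partial_t-\partial_x(k\partial_x)$ on $\mathbb R$ is nonnegative and, after elapsed time $\tau$, is at most
$$
C'(\Lambda\tau)^{-1/2}\exp\big(-|x-x'|^2/(C'\Lambda\tau)\big), \tag{7.1}
$$
where $C'$ depends only on $c$ and $C$.

**Proposition 7.** $\theta\le C$.

*Proof.* Let $\Theta_T=\max_{[0,T]}\Theta$. We may assume $\Theta_T\ge2+2\max\theta_0$. Put $\Lambda=\Theta_T^\beta$, so that $c\le\mu_j/v\le C\Lambda$. By Lemma 4,
$$
|\mathbf u(x,t)-\mathbf u(x',t)|\le C|x-x'|^\gamma,\qquad\gamma=c/\Lambda\le1/36. \tag{7.2}
$$

Let $I\subset\mathbb R$ be an $x$-interval of length $r\le1$, and let $J_r=[(t-r^2/\Lambda)_+,t]$. Take a cutoff $\zeta(x)$ equal to $1$ on $I$ and supported in the doubled interval. Test the equation for $u_j$ with $\zeta^2(u_j-\bar u_j)$, where $\bar u_j(t)$ is the $\zeta^2$-weighted mean of $u_j$. Using (7.2) and (4.4), we get
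$$
\int_{J_r}\!\int_I\mu_ju_{j,x}^2\le Cr^{1+2\gamma}+C\Lambda|J_r|r^{2\gamma-1}+C\int_{J_r}\|F\|^2\le Cr^{1+2\gamma}.
$$
Since $p\le|F|$ and $\|b_x\|\le C$, it follows that
$$
\int_{J_r}\!\int_Iv|S|\le Cr^{1+2\gamma}. \tag{7.3}
$$

The function $f=(\theta-\Theta_T/2)_+$ vanishes initially and has $\int_0^1f\,dx\le C$. It satisfies
$$f_t-(kf_x)_x\le v|S|,\qquad k=\kappa\big(\max(\theta,\Theta_T/2)\big)/v,$$
and $k$ is comparable to $\Lambda$.

Apply Duhamel's formula from time $(t-1/\Lambda)_+$ and use (7.1). The initial term is at most $C$. For $r=2^{-i}$, consider the elapsed times $\tau\in[r^2/(4\Lambda),r^2/\Lambda]$, and cover $\mathbb R$ by intervals of length $r$. By (7.3), these times contribute at most
$$Cr^{-1}\sum_{n\in\mathbb Z}e^{-cn^2}r^{1+2\gamma}\le Cr^{2\gamma}.$$
Therefore
$$\Theta_T/2\le C+C\sum_{i\ge0}2^{-2i\gamma}\le C/\gamma\le C\Theta_T^\beta .$$
Since $\beta<1$, this bounds $\Theta_T$. ∎

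## 8. Proof of the Theorem

The coefficients and their first derivatives in $\theta$ are now bounded along the solution, and (7.2) holds with a fixed exponent.

**Gradients of $\mathbf u$ and $\theta$.** Let $\Sigma=(\sigma,\lambda w_y)$ and $(a_1,a_2,a_3)=(a,0,0)$, so that $\Sigma_j=\mu_j(u_{j,x}-a_j)/v$. The following identities hold for strong solutions by density:
$$
\begin{aligned}
\frac d{dt}\int\frac{v\Sigma_j^2}{\mu_j}dx&=\int\Big(-2\Sigma_{j,x}u_{j,t}-2\Sigma_ja_{j,t}+\Big(\frac{\mu_j}v\Big)_t(u_{j,x}-a_j)^2\Big)dx,\\
\frac d{dt}\int vq^2dx&=-\int(2\kappa\theta_tq_x+u_xq^2)\,dx .
\end{aligned}
$$
Let $\mathcal E$ be the sum of the four differentiated integrals. Then $\mathcal E\le C(1+D)$. We have
$$\|\mathbf u_t-\Sigma_x\|\le C,\qquad|\theta_t-q_x|\le C(1+|\Sigma|^2+|b_x|^2),\qquad\|q\|_4^2\le C\|q_x\|.$$
The last bound follows by integration by parts, since $q$ is the $y$-derivative of a bounded function and vanishes at the boundary. Young's inequality now gives
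$$
\mathcal E'+c(\|\Sigma_x\|^2+\|q_x\|^2)\le C(1+\|\Sigma\|_4^4+\|b_x\|_4^4). \tag{8.1}
$$

By (7.2), for each $\varepsilon>0$ the function $u_j(\cdot,t)$ has a piecewise linear interpolant $\tilde u_j$ with $|u_j-\tilde u_j|\le\varepsilon$ and $|\tilde u_{j,x}|\le C_\varepsilon$. Integrating by parts in $u_j-\tilde u_j$, we get
$$
\int\Sigma_j^4\le C\int\Sigma_j^3(u_{j,x}-a_j)\le C\varepsilon\int\Sigma_j^2|\Sigma_{j,x}|+C_\varepsilon\int|\Sigma_j|^3 .
$$
Hence $\|\Sigma\|_4^4\le C\varepsilon^2\|\Sigma_x\|^2+C_\varepsilon$. Take $\varepsilon$ small, absorb this term in (8.1), and apply (G). We conclude that $\|\mathbf U_x\|\le C$ and that $\|\theta_t\|^2+\|\sigma\|_\infty^2$ is controlled.

**Gradient of $v$.** As in [6], we divide the momentum equation by $\mu$. The function $\Xi=(\ln v)_x-u/\mu$ satisfies
$$
\Xi_t+\frac av\,\Xi=\frac{a_x}v-\frac{au}{\mu v}+\frac{b\cdot b_x}\mu+\sigma\Big(\frac1\mu\Big)_x-u\Big(\frac1\mu\Big)_t .
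$$
Here $a/v\ge c$, and the right side has $L^2$ norm at most $C\sqrt D\,(1+\|\sigma\|_\infty+\|\theta_t\|)$. Duhamel's formula and the Cauchy–Schwarz inequality give
$$
\|v_x(t)\|^2\le Ce^{-ct}+C\|u(t)\|^2+C\int_0^te^{-c(t-s)}D(s)\,ds\le C. \tag{8.2}
$$
Thus the $H^1$ norm of the solution is bounded, and $c\le v,\theta\le C$, independently of $T$. The solution is therefore global.

**Decay.** Let $\Psi(\xi)=\xi-1-\ln\xi$, and define
$$
\mathcal H=\int_0^1\Big(\frac{|\mathbf u|^2+v|b|^2}2+\theta_s\Psi\Big(\frac\theta{\theta_s}\Big)+R\theta_s\Psi\Big(\frac vL\Big)\Big)dx,\qquad
\mathcal I=\int_0^1u\int_0^x(v-L)\,dx'\,dx .
$$
Then $\mathcal H'=-\theta_sD$ and $|\mathcal I|\le C\mathcal H$, and $\mathcal H$ is comparable to $\|(v-L,\mathbf u,b,\theta-\theta_s)\|^2$. Poincaré's inequality and conservation of energy give $\|(\mathbf u,b,\theta-\theta_s)\|^2\le CD$. The momentum equation gives
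$$
\mathcal I'=\|u\|^2+\int_0^1\Big(p-\frac{R\theta_s}L+\frac{|b|^2}2-\mu u_y\Big)(v-L)\,dx\le CD-c\|v-L\|^2 .
$$
For small $\varepsilon>0$ we therefore have $(\mathcal H+\varepsilon\mathcal I)'\le-c(\mathcal H+\varepsilon\mathcal I)$. Hence
$$
\mathcal H(t)+\int_t^\infty D\le Ce^{-ct}. \tag{8.3}
$$
By (8.2), $\|v_x(t)\|^2\le Ce^{-ct}$ as well.

Finally, test (2.1) with $\mathbf U_{xx}$. The uniform $H^1$ bound gives
$$\|\mathsf N\|^2\le C(\|\mathbf U_x\|_\infty^2+\|v_x\|^2)\le\varepsilon\|\mathbf U_{xx}\|^2+C_\varepsilon\|\mathbf U_x\|^2+C\|v_x\|^2 .$$
Since $\|\mathbf U_x\|^2\le CD$, we obtain $\frac d{dt}\|\mathbf U_x\|^2\le CD+Ce^{-ct}$. For $t\ge1$, integrate from $s$ to $t$, average over $s\in[t-1,t]$, and use (8.3). This gives $\|\mathbf U_x(t)\|^2\le Ce^{-ct}$ and completes the proof. ∎
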